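\documentclass[english,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{\rho_{\R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bDe}{\boldsymbol{\Delta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

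\begin{document}

\title{Sharp Cycle Bounds for the Sign-Real Spectral Radius: A Mixed Volume Framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sign-real spectral radius extends the Perron root to real matrices with
arbitrary signs. It governs robust nonsingularity and the P-matrix property,
but it is NP-hard to compute. In 1997, Rump proved that the geometric mean of
the absolute entries along any cycle of a matrix is at most $3+2\sqrt{2}$ times
this radius. The optimal factor was known only to lie between $2$ and
$3+2\sqrt{2}$. This paper shows that it equals $2$, and determines the exact
factor $2(n-1)^{1-1/n}/n$ for every order $n\geq2$. Specifically, we attach a
parallelogram to each row of the matrix. When the radius is at most one, the
mixed volume of these parallelograms equals one, while the neighboring mixed
volumes dominate the off-diagonal entries. The Alexandrov-Fenchel inequality
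then allows a cycle to be shortened one index at a time, and an explicit matrix
attains the resulting bound. Sharp estimates follow for resolvents of
P$_0$-matrices, for kernels of nonsymmetric determinantal point processes, and
for the componentwise distance to singularity. The factor $2$ is also valid for
complex and block matrices, although we do not determine the optimal factor in
the complex case.
\end{abstract}

\section{Introduction}

Many questions about interconnected systems ask whether a linear feedback loop
stays well posed when the gain of each component is uncertain. If all couplings
are nonnegative, the answer is given by the Perron root of the coupling matrix
\cite{Berman94}. If the couplings have both signs, this role passes to the
sign-real spectral radius $\rr$, introduced by Rump \cite{Rump97}. This quantity
is the real counterpart of the structured singular value \cite{Doyle82} for
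independent scalar uncertainties. It also describes the regularity of interval
matrices \cite{Rohn89,Rump99}. Through the Cayley transform, it characterizes
P-matrices \cite{Rump03p}, and hence the unique solvability of linear
complementarity problems (LCPs) \cite{Cottle92}.

Unlike the Perron root, $\rr$ is NP-hard to compute \cite{Poljak93,Rump97}.
Upper bounds are easy to obtain from matrix norms, but lower bounds are not. For
a nonnegative matrix, the geometric mean of the entries along one cycle is a
lower bound on the Perron root, because the remaining entries can only increase
it. For a signed matrix, the remaining entries may cancel the effect of the
cycle. The question is how much of it they can cancel.

Rump showed that the loss is bounded independently of the dimension
\cite{Rump97}, \cite[Th.~4.4]{Rump99}. If $\zeta(\bA)$ is the largest geometric
mean of the absolute entries along a cycle of $\bA$, then
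\begin{equation}
\zeta(\bA)\leq(3+2\sqrt{2})\,\rr(\bA).\label{in:rump}
\end{equation}
This estimate was the main step in his proof \cite{Rump99} of Demmel's
conjecture \cite{Demmel92} that ill-conditioned matrices are componentwise close
to singular ones. It was carried over to complex matrices in \cite{Rump03c}, and
it appears in a recent analysis of Newton steps for LCPs \cite{Ma26}. In
\cite{Rump98}, Rump showed by examples that the constant in (\ref{in:rump})
cannot be lowered below $2$. As far as we know, the gap between $2$ and
$3+2\sqrt{2}\approx5.83$ has remained open since then.

Later work has concentrated on bounds that depend on the order $n$. B\"unger and
Seeger \cite{Bunger24} compared $\rr$ with a family of computable quantities
that includes $\zeta$. Using Ball's plank theorem, Zhang \cite{Zhang26} proved
Rump's 100 Euro conjecture, which states that the Perron root of $|\bA|$ is at
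most $n\rr(\bA)$. For a cycle of length $k$, this gives the factor $k$, and so
it does not improve the dimension-free constant.

In this paper, we close the gap by expressing both sides of (\ref{in:rump})
through mixed volumes. Our results are the following.
\begin{itemize}
\item The product of the entries along a cycle of length $k\geq2$ has modulus at
most $2^{k}(k-1)^{k-1}k^{-k}\rr(\bA)^{k}$. This bound is attained for every $k$.
\item The optimal constant in (\ref{in:rump}) is $2(n-1)^{1-1/n}/n$ for matrices
of order $n\geq2$, and it is $2$ when all orders are allowed.
\item If $\bM$ is a P$_0$-matrix, then a diagonal similarity brings all entries
of $(\bI+\bM)^{-1}$ into $[-1,1]$. The same holds for every real determinantal
kernel. In both cases we find the exact bound for each cycle length.
\item The cycle bound extends to complex and block matrices. It also gives the
optimal cycle estimate for the componentwise distance to singularity.
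\end{itemize}

The geometric tools are classical \cite{Schneider14}. Sums of absolute
determinants are mixed volumes of zonotopes. Stanley \cite{Stanley81} combined
this fact with the Alexandrov-Fenchel (AF) inequality to prove log-concavity
results for matroids, and Vitale \cite{Vitale91} applied it to random
determinants. The three-body consequence of the AF inequality that we use is one
of Shephard's inequalities \cite{Shephard60,vanHandel21}. Optimal constants in
multiplicative inequalities of this type have recently been studied for
Lorentzian matrices \cite{Huang25} and Lorentzian polynomials
\cite{Bathija26,Chen26}. The closest of these results is the bound
$P_{012}P_{120}P_{201}\leq\frac{4}{27}P_{111}^{3}$ of Bathija, Rohatgi, and
Soskin \cite{Bathija26} for the coefficients of a Lorentzian ternary cubic. It
contains the case $k=3$ of our inequality (\ref{ub:cyc}). What we add is the
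link between mixed volumes and $\rr$, together with the sharp cyclic inequality
for every length.

Section \ref{sec:ps} defines the constants to be determined. Section
\ref{sec:mv} translates the problem into mixed volumes, and Section \ref{sec:oc}
solves it. Section \ref{sec:ap} derives the consequences listed above. Section
\ref{sec:nr} evaluates the constants and works through an example, and Section
\ref{sec:cd} records what remains open.

\textit{Notation:} Matrices and vectors are set in boldface. The entries of
$\bA$ are $a_{ij}$ or $[\bA]_{ij}$, and $\bA[\alpha]$ is its principal submatrix
on the index set $\alpha$. We write $\be_{i}$ for the $i$th unit vector and
$\one$ for the all-one vector. Absolute values and inequalities between vectors
or matrices are taken entry by entry. A signature matrix is a diagonal matrix
$\bS=\mathrm{diag}(\bs)$ with $s_{i}\in\{-1,1\}$. The symbol $\E$ denotes the
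average over independent uniform signs. The segment from $\zero$ to $\bu$ is
$[\zero,\bu]$, and sums of sets are Minkowski sums.

\section{Problem Statement\label{sec:ps}}

\subsection{Matrix Model}

Let $\bA\in\R^{n\times n}$. Its sign-real spectral radius is
\begin{equation}
\rr(\bA)\triangleq\max\left\{ r\geq0:\;|\bA\bx|\geq r|\bx|
\text{ for some }\bx\neq\zero\right\} ,\label{ps:rho}
\end{equation}
where $\bx$ ranges over $\R^{n}$. The maximum exists by compactness. By
\cite[Th.~3.1]{Rump97}, it equals the largest modulus of a real eigenvalue of
$\bS\bA$ over all signature matrices $\bS$, but we only use (\ref{ps:rho}).

Three properties follow at once from the definition. We have
$\rr(t\bA)=|t|\rr(\bA)$ for real $t$. Relabeling the indices does not change
$\rr$. Finally, extending a vector by zeros shows that
\begin{equation}
\rr(\bA[\alpha])\leq\rr(\bA)\label{ps:sub}
\end{equation}
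for every nonempty $\alpha$.

A cycle of length $k\geq1$ is a sequence $\omega=(i_{1},\ldots,i_{k})$ of
distinct indices. Its product is
\[
\pi_{\omega}(\bA)\triangleq a_{i_{1}i_{2}}a_{i_{2}i_{3}}\cdots a_{i_{k}i_{1}},
\]
which is a diagonal entry when $k=1$. Writing $|\omega|$ for the length, the
maximum cycle mean is
\begin{equation}
\zeta(\bA)\triangleq\max_{\omega}|\pi_{\omega}(\bA)|^{1/|\omega|}.
\end{equation}
A maximizing cycle can be found with $O(n^{3})$ operations \cite{Karp78}.

\subsection{Problem Formulation}

We consider two extremal problems, one for a fixed cycle length and one for a
fixed order. Let $C_{k}$ be the least constant such that
\begin{equation}
|\pi_{\omega}(\bA)|\leq C_{k}\,\rr(\bA)^{k}\label{ps:Ck}
\end{equation}
for every real square matrix $\bA$ and every cycle $\omega$ of length $k$. Let
$c_{n}$ be the least constant such that
\begin{equation}
\zeta(\bA)\leq c_{n}\,\rr(\bA),\quad\forall\bA\in\R^{n\times n}.\label{ps:cn}
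\end{equation}
The optimal constant in (\ref{in:rump}) is
$c_{\infty}\triangleq\sup_{n}c_{n}$, and the earlier results read
$2\leq c_{\infty}\leq3+2\sqrt{2}$. From (\ref{ps:sub}) we get $C_{1}=c_{1}=1$.

The difficulty is that only $k$ entries enter $\pi_{\omega}(\bA)$. All other
entries are free, and they may be chosen to make $\rr(\bA)$ small. A proof based
on (\ref{ps:rho}) must supply a test vector for every such choice. We avoid test
vectors and work with determinants instead.

\section{Mixed Volume Reformulation of the Cycle Problem\label{sec:mv}}

We start from a known determinantal description of $\rr$ \cite{Rump97,Rohn89}.
Its short proof is included for completeness.
\begin{lem}
\label{lem:det}We have $\rr(\bA)\leq1$ if and only if
$\det(\bI-\bS\bA)\geq0$ for every signature matrix $\bS$.
\end{lem}
\begin{proof}
See Appendix \ref{app:det}.
\end{proof}

In the rest of this section, $k\geq2$ and $\bA\in\R^{k\times k}$ has rows
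$\ba_{1}^{T},\ldots,\ba_{k}^{T}$. Row $i$ of $\bI-\bS\bA$ is the transpose of
either $\be_{i}-\ba_{i}$ or $\be_{i}+\ba_{i}$. We record both possibilities in
the (possibly degenerate) parallelogram
\begin{equation}
Z_{i}\triangleq\tfrac{1}{2}[\zero,\be_{i}-\ba_{i}]
+\tfrac{1}{2}[\zero,\be_{i}+\ba_{i}]\subset\R^{k}.\label{mv:Z}
\end{equation}
Let $V$ be the mixed volume in $\R^{k}$, normalized so that $k$ segments give
the absolute value of their determinant. Appendix \ref{app:mv} lists the facts
about $V$ that we need. Put
\begin{equation}
v(\bA)\triangleq V(Z_{1},\ldots,Z_{k}).
\end{equation}
For $i\neq j$, let $v_{ij}$ be the mixed volume of the same list with $Z_{j}$
replaced by a second copy of $Z_{i}$. These numbers are related to $\bA$ as
follows.
\begin{prop}
\label{pro:dic}For every $\bA\in\R^{k\times k}$,
\begin{equation}
v(\bA)=\E|\det(\bI-\bS\bA)|\geq1,\label{mv:v}
\end{equation}
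and $v(\bA)=1$ if and only if $\rr(\bA)\leq1$. Moreover,
\begin{equation}
v_{ij}\geq|a_{ij}|,\quad\forall i\neq j.\label{mv:vij}
\end{equation}
\end{prop}
\begin{proof}
See Appendix \ref{app:dic}.
\end{proof}

Thus the $2^{k}$ inequalities of Lemma \ref{lem:det} reduce to the single
equation $v(\bA)=1$. The signed entries $a_{ij}$ are replaced by the nonnegative
numbers $v_{ij}$, in which no cancellation between sign choices can occur. We
normalize them by
\[
w_{ij}\triangleq v_{ij}/v(\bA).
\]
Unlike the entries of $\bA$, these weights satisfy a multiplicative triangle
inequality.
\begin{prop}
\label{pro:tri}For $i\neq j$, we have $w_{ij}w_{ji}\leq1$. Hence there is a
unique $p_{ij}=p_{ji}\in[0,\frac{1}{2}]$ such that
\begin{equation}
w_{ij}w_{ji}=4p_{ij}(1-p_{ij}).\label{mv:p}
\end{equation}
For all distinct $i,j,l$,
\begin{equation}
w_{ij}w_{jl}\leq2(1-p_{jl})\,w_{il}.\label{mv:tri}
\end{equation}
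\end{prop}
\begin{proof}
See Appendix \ref{app:tri}.
\end{proof}

Inequality (\ref{mv:tri}) says that deleting one index from a cycle decreases
the product of the weights by a factor of at most $2$. This is the origin of the
constant $2$. The parameters $p_{jl}$ are needed for the exact result at each
finite length.

\section{Determination of the Optimal Constants\label{sec:oc}}

\subsection{Upper Bound by Cycle Shortening}

For $k\geq2$, define
\begin{equation}
\Gamma_{k}\triangleq\max_{0\leq p\leq1}2^{k}p(1-p)^{k-1}
=\frac{2^{k}(k-1)^{k-1}}{k^{k}},\label{ub:G}
\end{equation}
where the maximum is attained at $p=1/k$. We shorten a cycle until two indices
remain. A small parameter makes the factor in (\ref{mv:tri}) large, but it makes
the product in (\ref{mv:p}) small. We therefore keep the edge with the smallest
parameter until the end. The resulting inequality requires no assumption on the
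matrix.
\begin{thm}
\label{thm:ub}For $k\geq2$ and every $\bA\in\R^{k\times k}$,
\begin{equation}
|a_{12}a_{23}\cdots a_{k1}|\leq\Gamma_{k}
\left(\E|\det(\bI-\bS\bA)|\right)^{k}.\label{ub:main}
\end{equation}
\end{thm}
\begin{proof}
A cyclic relabeling of the indices changes neither side of (\ref{ub:main}). We
may therefore assume that $p\triangleq p_{k1}$ is the smallest of
$p_{12},p_{23},\ldots,p_{k1}$. For $j=2,\ldots,k-1$, (\ref{mv:tri}) gives
\[
w_{1j}w_{j,j+1}\leq2(1-p_{j,j+1})w_{1,j+1}\leq2(1-p)w_{1,j+1}.
\]
Applying these inequalities in turn, we obtain
\[
w_{12}w_{23}\cdots w_{k-1,k}\leq\left(2(1-p)\right)^{k-2}w_{1k},
\]
which is trivially true also for $k=2$. Multiplying by $w_{k1}$ and using
(\ref{mv:p}) yields
\begin{equation}
w_{12}w_{23}\cdots w_{k1}\leq2^{k}p(1-p)^{k-1}\leq\Gamma_{k}.\label{ub:cyc}
\end{equation}
By (\ref{mv:vij}), $|a_{ij}|\leq v(\bA)w_{ij}$. Together with (\ref{mv:v}), this
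proves (\ref{ub:main}).
\end{proof}

\subsection{Extremal Matrices}

For $k\geq2$ and $p\in[0,1]$, define $\bT_{k,p}\in\R^{k\times k}$ by
\begin{equation}
[\bT_{k,p}]_{ij}\triangleq\begin{cases}
2(1-p), & \text{if }i<j\\
1-2p, & \text{if }i=j\\
-2p, & \text{if }i>j.
\end{cases}\label{ex:T}
\end{equation}
The skew-symmetric member $\bT_{k,1/2}$ is the example of
\cite[Lemma~5.6]{Rump97}, and $\bT_{k,p}=\bT_{k,1/2}+(1-2p)\one\one^{T}$. Since
the lower bound $c_{\infty}\geq2$ is due to \cite{Rump98}, we claim no novelty
for this direction. The point of the next statement is that it matches Theorem
\ref{thm:ub} for every $k$.
\begin{prop}
\label{pro:ext}For every $\bDe=\mathrm{diag}(\delta_{1},\ldots,\delta_{k})$,
\begin{equation}
\det(\bI-\bDe\bT_{k,p})=(1-p)\prod_{i=1}^{k}(1-\delta_{i})
+p\prod_{i=1}^{k}(1+\delta_{i}).\label{ex:det}
\end{equation}
Moreover, $\rr(\bT_{k,p})=1$, and the product along the cycle $(1,\ldots,k)$ has
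modulus $2^{k}p(1-p)^{k-1}$.
\end{prop}
\begin{proof}
See Appendix \ref{app:ext}.
\end{proof}

We can now solve both problems of Section \ref{sec:ps}.
\begin{thm}
\label{thm:main}For all $k,n\geq2$, the optimal constants in (\ref{ps:Ck}) and
(\ref{ps:cn}) are
\begin{equation}
C_{k}=\frac{2^{k}(k-1)^{k-1}}{k^{k}},\qquad c_{n}=\frac{2(n-1)^{1-1/n}}{n}.
\label{ex:const}
\end{equation}
They are attained by $\bT_{k,1/k}$ and $\bT_{n,1/n}$, respectively. The sequence
$c_{n}$ increases to $c_{\infty}=2$. In particular, every real square matrix
satisfies
\[
\zeta(\bA)\leq2\,\rr(\bA),
\]
and no smaller constant is valid for all orders.
\end{thm}
\begin{proof}
Let $\omega$ be a cycle of length $k\geq2$ in $\bA$. Let $\bB$ be the principal
submatrix on its indices, listed in the order of $\omega$. Take any
$r>\rr(\bA)$. By (\ref{ps:sub}), $\rr(\bB/r)\leq1$, so $v(\bB/r)=1$ by
Proposition \ref{pro:dic}. Theorem \ref{thm:ub} gives
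$|\pi_{\omega}(\bA)|\leq\Gamma_{k}r^{k}$. Letting $r$ decrease to $\rr(\bA)$
shows that $C_{k}\leq\Gamma_{k}$. Proposition \ref{pro:ext} with $p=1/k$ gives
equality.

Next, $\Gamma_{k}^{1/k}=2e^{-h(1/k)}$, where $h(t)=-t\ln t-(1-t)\ln(1-t)$. The
function $h$ increases on $(0,\frac{1}{2}]$ from $0$ to $\ln2$. Hence
$\Gamma_{k}^{1/k}$ equals $1$ at $k=2$ and increases to $2$. Since $C_{1}=1$, we
get $c_{n}\leq\max_{k\leq n}C_{k}^{1/k}=\Gamma_{n}^{1/n}$. The matrix
$\bT_{n,1/n}$ gives equality.
\end{proof}

\section{Scaling and Robustness Bounds via Cycle Products\label{sec:ap}}

A bound on all cycle products is equivalent to a bound on all entries after a
change of units. This is the following classical fact \cite{Fiedler67}.
\begin{lem}
\label{lem:sca}Let $\gamma>0$. Then $\zeta(\bA)\leq\gamma$ if and only if there
is a positive diagonal matrix $\bD$ such that
$|[\bD^{-1}\bA\bD]_{ij}|\leq\gamma$ for all $i,j$.
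\end{lem}
\begin{proof}
See Appendix \ref{app:sca}.
\end{proof}

By Theorem \ref{thm:main}, every matrix of order $n$ with $\rr(\bA)\leq1$ is
therefore diagonally similar to one with entries in $[-c_{n},c_{n}]$, and no
smaller symmetric interval has this property.

The constant takes its simplest form for P$_0$-matrices, which are the real
matrices with nonnegative principal minors. Call a real matrix $\bG$ of order
$n$ a \emph{determinantal kernel} if there is a random subset $X$ of
$\{1,\ldots,n\}$ with $\Pr(\alpha\subseteq X)=\det\bG[\alpha]$ for all $\alpha$.
Here the empty determinant is $1$, and $\bG$ need not be symmetric
\cite{Gartrell19}.
\begin{thm}
\label{thm:ker}Let $\bG$ be a determinantal kernel, or let
$\bG=(\bI+\bM)^{-1}$ for a P$_0$-matrix $\bM$. Then every cycle $\omega$ of
length $k\geq2$ satisfies
\begin{equation}
|\pi_{\omega}(\bG)|\leq\frac{(k-1)^{k-1}}{k^{k}}.\label{ap:ker}
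\end{equation}
For every $k$, equality is attained in both classes. Moreover, there is a
positive diagonal matrix $\bD$ such that all entries of $\bD^{-1}\bG\bD$ lie in
$[-1,1]$.
\end{thm}
\begin{proof}
See Appendix \ref{app:ker}.
\end{proof}

If $\bM$ is positive semidefinite, then $(\bI+\bM)^{-1}$ is a Euclidean
contraction, and its entries lie in $[-1,1]$ without scaling. Theorem
\ref{thm:ker} shows that, after scaling, this entrywise bound holds with the
same constant for all P$_0$-matrices.

We next allow vector-valued components. Let $X_{1},\ldots,X_{n}$ be nonzero
finite-dimensional normed spaces, all real or all complex. Let
$\bA=(\bA_{ij})$ consist of linear maps $\bA_{ij}:X_{j}\rightarrow X_{i}$, with
operator norms $\|\bA_{ij}\|$. Define $\mu(\bA)$ as the largest $r\geq0$ for
which some $\bx=(\bx_{1},\ldots,\bx_{n})\neq\zero$ satisfies
\[
\|(\bA\bx)_{i}\|\geq r\|\bx_{i}\|,\quad i=1,\ldots,n.
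\]
For Euclidean norms, this is the structured singular value with independent full
blocks \cite{Doyle82}. For $X_{i}=\mathbb{C}$, it is the sign-complex spectral
radius \cite{Rump03c}.
\begin{prop}
\label{pro:blk}Let $\boldsymbol{\Phi}\in\R^{n\times n}$ have the entries
$\|\bA_{ij}\|$. Every cycle $\omega$ of length $k$ satisfies
$\pi_{\omega}(\boldsymbol{\Phi})\leq C_{k}\,\mu(\bA)^{k}$. Consequently,
$\zeta(\boldsymbol{\Phi})\leq c_{n}\,\mu(\bA)\leq2\mu(\bA)$.
\end{prop}
\begin{proof}
See Appendix \ref{app:blk}.
\end{proof}

The constants do not depend on the sizes of the blocks or on their norms. In
particular, the constant $3+2\sqrt{2}$ of \cite{Rump03c} for complex matrices
can also be replaced by $2$.

Finally, let $\bA\in\R^{n\times n}$ be nonsingular and let $\bE\geq\zero$ be a
matrix of tolerances. The componentwise distance to singularity
$\sigma(\bA,\bE)$ is the infimum of all $t\geq0$ such that $\bA+\bF$ is singular
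for some real $\bF$ with $|\bF|\leq t\bE$. Inserting Theorem \ref{thm:main} into
the reduction of \cite{Rump99} gives the optimal cycle estimate for this
distance.
\begin{prop}
\label{pro:dis}If $\zeta(|\bA^{-1}|\bE)>0$, then
\begin{equation}
\sigma(\bA,\bE)\leq\frac{c_{n}}{\zeta(|\bA^{-1}|\bE)}.\label{ap:dis}
\end{equation}
For every $n\geq2$, equality holds for $\bA=\bT_{n,1/n}^{-1}$ and $\bE=\bI$.
\end{prop}
\begin{proof}
See Appendix \ref{app:dis}.
\end{proof}

\section{Numerical Results\label{sec:nr}}

Table \ref{tab:c} evaluates the formula for $c_{n}$ in (\ref{ex:const}). The
value $1/c_{n}$ is the fraction of the maximum cycle mean that $\rr$ is
guaranteed to reach. For comparison, (\ref{in:rump}) guarantees the fraction
$3-2\sqrt{2}\approx0.172$.

\begin{table}[h]
\caption{Optimal constants, rounded to three decimals.}
\label{tab:c}
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccc}
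\hline
$n$ & $2$ & $3$ & $4$ & $5$ & $10$ & $100$ & $\infty$\\
\hline
$c_{n}$ & $1$ & $1.058$ & $1.140$ & $1.213$ & $1.445$ & $1.891$ & $2$\\
$1/c_{n}$ & $1$ & $0.945$ & $0.877$ & $0.825$ & $0.692$ & $0.529$ & $0.5$\\
\hline
\end{tabular}
\end{table}

The steps of the proof can be followed by hand for
\[
\bT_{3,1/3}=\frac{1}{3}\begin{bmatrix}1 & 4 & 4\\
-2 & 1 & 4\\
-2 & -2 & 1
\end{bmatrix}.
\]
The determinant of $\bI-\bS\bT_{3,1/3}$ is $8/3$ for $\bS=\bI$, is $16/3$ for
$\bS=-\bI$, and is $0$ for the other six signature matrices. Its average is $1$,
in agreement with Proposition \ref{pro:dic}. The weights are $w_{ij}=4/3$ for
$i<j$ and $w_{ij}=2/3$ for $i>j$, so (\ref{mv:vij}) holds with equality and all
$p_{ij}$ equal $1/3$. The shortening step is tight as well, since
$w_{12}w_{23}=16/9=2(1-\frac{1}{3})w_{13}$. The cycle product has modulus
$32/27=C_{3}$.

\section{Conclusions and Extensions\label{sec:cd}}

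We have determined the optimal constant in Rump's cycle estimate for the
sign-real spectral radius, for each cycle length, for each order, and uniformly
in the order. The uniform constant is $2$. The proof identifies the condition
$\rr(\bA)\leq1$ with the value of one mixed volume and then applies the AF
inequality along the cycle.

Three questions are not settled here. 1) Complex matrices: Proposition
\ref{pro:blk} places the optimal constant for the sign-complex spectral radius
in $[1,2]$. Our finite-order constants are not optimal in that setting. For
$n\leq3$, the complex radius equals its diagonal scaling bound \cite{Doyle82}
and hence is at least $\zeta$. 2) Computation: Theorem \ref{thm:main} shows that
some $\bx\neq\zero$ satisfies $|\bA\bx|\geq\frac{1}{2}\zeta(\bA)|\bx|$, but the
proof gives no efficient way to find it. 3) Equality: we have exhibited extremal
matrices of every order, but we have not classified them.

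\appendix

\subsection{A Brief Introduction to Mixed Volumes\label{app:mv}}

By a body we mean a nonempty compact convex subset of $\R^{k}$, possibly of
lower dimension. For bodies $K_{1},\ldots,K_{k}$ and $t_{1},\ldots,t_{k}\geq0$,
the volume of $t_{1}K_{1}+\cdots+t_{k}K_{k}$ is a homogeneous polynomial of
degree $k$. We write $V(K_{1},\ldots,K_{k})$ for its coefficient of
$t_{1}\cdots t_{k}$. This is $k!$ times the mixed volume as normalized in
\cite{Schneider14}. We use the following facts
\cite[Sec.~5.1 and Th.~7.3.1]{Schneider14}.

First, $V$ is nonnegative and symmetric. In each argument, it is linear with
respect to Minkowski combinations with nonnegative coefficients. Second, for
segments,
\begin{equation}
V([\zero,\bu_{1}],\ldots,[\zero,\bu_{k}])=|\det(\bu_{1},\ldots,\bu_{k})|.
\label{af:seg}
\end{equation}
Third, for bodies $K,L$ and any list $\mathcal{C}$ of $k-2$ bodies, the AF
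inequality states that
\begin{equation}
V(K,L,\mathcal{C})^{2}\geq V(K,K,\mathcal{C})\,V(L,L,\mathcal{C}).\label{af:af}
\end{equation}

We also need the following known consequence of (\ref{af:af}), and we recall its
proof.
\begin{lem}
\label{lem:she}(\cite{Shephard60,vanHandel21}) Let $K_{1},K_{2},K_{3}$ be
bodies, and let $\mathcal{C}$ be a list of $k-2$ bodies. The $3\times3$ matrix
with entries $V(K_{a},K_{b},\mathcal{C})$ has a nonnegative determinant.
\end{lem}
\begin{proof}
Let $Q$ be the symmetric bilinear form on $\R^{3}$ given by this matrix. We may
assume $Q\neq0$. Its entries are nonnegative, so $Q(\one,\one)>0$. By linearity
and (\ref{af:af}), the quantity
\[
q(\bx)\triangleq Q(\bx,\one)^{2}-Q(\bx,\bx)Q(\one,\one)
\]
is nonnegative for $\bx\geq\zero$. Expanding shows that
$q(\bx+t\one)=q(\bx)$ for all $t$. Hence $q\geq0$ on all of $\R^{3}$, and $Q$ is
negative semidefinite on the plane $\{\bx:Q(\bx,\one)=0\}$. In a basis formed by
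$\one$ and two vectors of this plane, the matrix of $Q$ is block diagonal. It
has a positive block of order one and a negative semidefinite block of order
two, so its determinant is nonnegative. A change of basis preserves this sign.
\end{proof}

\subsection{Proof of Lemma \ref{lem:det}\label{app:det}}

For $\bDe=\mathrm{diag}(\delta_{1},\ldots,\delta_{n})$, put
$f(\bDe)\triangleq\det(\bI-\bDe\bA)$. Let $\mathcal{U}$ be the set of such
matrices with all $|\delta_{i}|<1$.

We first show that $f$ has a zero in $\mathcal{U}$ if and only if $\rr(\bA)>1$.
If $\bx=\bDe\bA\bx\neq\zero$ with $\bDe\in\mathcal{U}$, then
$|\bA\bx|\geq r|\bx|$ for some $r>1$. Conversely, let $|\bA\bx|\geq r|\bx|$ with
$r>1$ and $\bx\neq\zero$. Put $\delta_{i}=x_{i}/[\bA\bx]_{i}$ if
$x_{i}\neq0$, and $\delta_{i}=0$ otherwise. Then $\bDe\in\mathcal{U}$ and
$\bx=\bDe\bA\bx$.

Suppose that $\rr(\bA)\leq1$. Since $\mathcal{U}$ is connected and $f(\zero)=1$,
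the function $f$ is positive on $\mathcal{U}$. By continuity, $f(\bS)\geq0$ for
all $\bS$.

Now suppose that $f(\bS)\geq0$ for all $\bS$. Since $f$ is affine in each
$\delta_{i}$,
\[
f(\bDe)=\sum_{\bs\in\{-1,1\}^{n}}f(\bS)\prod_{i=1}^{n}\frac{1+s_{i}\delta_{i}}{2}.
\]
Some $f(\bS)$ is positive because $f(\zero)=1$. On $\mathcal{U}$, all the
products are positive. Hence $f>0$ on $\mathcal{U}$, and $\rr(\bA)\leq1$.

\subsection{Proof of Proposition \ref{pro:dic}\label{app:dic}}

Write $\bu_{m}(s)\triangleq\be_{m}-s\ba_{m}$ for $s=\pm1$. By (\ref{mv:Z}),
linearity, and (\ref{af:seg}), any list of indices $m_{1},\ldots,m_{k}$
satisfies
\begin{equation}
V(Z_{m_{1}},\ldots,Z_{m_{k}})
=\E\left|\det\left(\bu_{m_{1}}(s_{1}),\ldots,\bu_{m_{k}}(s_{k})\right)\right|.
\label{di:exp}
\end{equation}
The signs $s_{1},\ldots,s_{k}$ are independent even when an index is repeated.

For the list $1,\ldots,k$, the vectors are the rows of $\bI-\bS\bA$. This gives
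the identity in (\ref{mv:v}). The determinant is linear in each vector, and
$\E\bu_{m}(s_{m})=\be_{m}$. Therefore
\[
\E\det(\bI-\bS\bA)=1.
\]
It follows that $v(\bA)\geq1$, with equality exactly when all these determinants
are nonnegative. By Lemma \ref{lem:det}, this is equivalent to $\rr(\bA)\leq1$.

Now fix $i\neq j$. Let $N_{ij}(\bs)$ be the determinant with $\be_{i}$ in
position $i$, with $\ba_{i}$ in position $j$, and with $\bu_{m}(s_{m})$ in every
other position $m$. It does not depend on $s_{i}$ or $s_{j}$. In the expression
(\ref{di:exp}) for $v_{ij}$, positions $i$ and $j$ hold $\be_{i}-s_{i}\ba_{i}$
and $\be_{i}-s_{j}\ba_{i}$. Expanding in these two positions shows that the
determinant equals $(s_{i}-s_{j})N_{ij}(\bs)$. Since $\E|s_{i}-s_{j}|=1$,
\[
v_{ij}=\E|N_{ij}(\bs)|\geq|\E N_{ij}(\bs)|.
\]
Finally, $\E N_{ij}(\bs)$ is the determinant of $\be_{1},\ldots,\be_{k}$ with
$\be_{j}$ replaced by $\ba_{i}$. This determinant is $a_{ij}$, which proves
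(\ref{mv:vij}).

\subsection{Proof of Proposition \ref{pro:tri}\label{app:tri}}

Apply (\ref{af:af}) with $K=Z_{i}$, $L=Z_{j}$, and
$\mathcal{C}=(Z_{m})_{m\neq i,j}$. This gives $v(\bA)^{2}\geq v_{ij}v_{ji}$, that
is, $w_{ij}w_{ji}\leq1$. The map $p\mapsto4p(1-p)$ is a bijection from
$[0,\frac{1}{2}]$ onto $[0,1]$, so (\ref{mv:p}) defines $p_{ij}$.

Let $i,j,l$ be distinct, and now take $\mathcal{C}=(Z_{m})_{m\neq j,l}$. This
list contains one copy of $Z_{i}$. Hence $V(Z_{i},Z_{i},\mathcal{C})$ involves
three copies of $Z_{i}$. Two of the three corresponding signs in (\ref{di:exp})
always agree, so every determinant vanishes and $V(Z_{i},Z_{i},\mathcal{C})=0$.
Checking which body is doubled and which is missing, we also find
\begin{align*}
V(Z_{i},Z_{j},\mathcal{C}) & =v_{il}, & V(Z_{i},Z_{l},\mathcal{C}) & =v_{ij},\\
V(Z_{j},Z_{j},\mathcal{C}) & =v_{jl}, & V(Z_{l},Z_{l},\mathcal{C}) & =v_{lj},
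\end{align*}
and $V(Z_{j},Z_{l},\mathcal{C})=v(\bA)$. Apply Lemma \ref{lem:she} to
$Z_{i},Z_{j},Z_{l}$ and divide all entries by $v(\bA)$. We obtain
\begin{align*}
0 & \leq\det\begin{bmatrix}0 & w_{il} & w_{ij}\\
w_{il} & w_{jl} & 1\\
w_{ij} & 1 & w_{lj}
\end{bmatrix}\\
 & =2w_{ij}w_{il}-w_{ij}^{2}w_{jl}-w_{il}^{2}w_{lj}.
\end{align*}
Multiplying by $w_{jl}\geq0$ and completing the square gives
\[
(w_{ij}w_{jl}-w_{il})^{2}\leq w_{il}^{2}(1-w_{jl}w_{lj})
=w_{il}^{2}(1-2p_{jl})^{2}.
\]
Since $w_{il}\geq0$ and $p_{jl}\leq\frac{1}{2}$, it follows that
$w_{ij}w_{jl}-w_{il}\leq(1-2p_{jl})w_{il}$. This is (\ref{mv:tri}).

\subsection{Proof of Proposition \ref{pro:ext}\label{app:ext}}

We have $\bT_{k,p}=\bT_{k,0}-2p\one\one^{T}$. The perturbation has rank one, so
for fixed $\bDe$ the left side of (\ref{ex:det}) is affine in $p$. The matrix
$\bT_{k,0}$ is upper triangular with diagonal entries $1$, and $\bT_{k,1}$ is
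lower triangular with diagonal entries $-1$. Hence (\ref{ex:det}) holds for
$p=0$ and $p=1$, and therefore for all $p$.

For $p\in[0,1]$, the right side of (\ref{ex:det}) is nonnegative at every
signature matrix. Thus $\rr(\bT_{k,p})\leq1$ by Lemma \ref{lem:det}. On the
other hand, $\bT_{k,p}(\be_{1}-\be_{2})=-\be_{1}-\be_{2}$, so
$\rr(\bT_{k,p})\geq1$. The cycle $(1,\ldots,k)$ uses $k-1$ entries equal to
$2(1-p)$ and one entry equal to $-2p$.

\subsection{Proof of Lemma \ref{lem:sca}\label{app:sca}}

A diagonal similarity preserves all cycle products, which proves the ``if''
part. Conversely, let $\zeta(\bA)\leq\gamma$. Give the step from $i$ to $j$ the
weight $|a_{ij}|/\gamma$, and give a walk the product of the weights of its
steps. Every cycle has weight at most $1$, so deleting a cycle from a walk does
not decrease its weight. Hence the largest weight $d_{i}$ of a walk starting at
$i$ exists. The empty walk gives $d_{i}\geq1$. Prepending a step to a walk gives
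$d_{i}\geq|a_{ij}|d_{j}/\gamma$. Thus
$\bD=\mathrm{diag}(d_{1},\ldots,d_{n})$ has the required property.

\subsection{Proof of Theorem \ref{thm:ker}\label{app:ker}}

Let $\bG$ have order $n$ and put $\bA=\bI-2\bG$. For a signature matrix $\bS$,
let $\alpha=\{i:s_{i}=1\}$. The matrix $\frac{1}{2}(\bI-\bS\bA)$ has the rows of
$\bG$ on $\alpha$ and the rows of $\bI-\bG$ on the complement $\alpha^{c}$.
Expanding the latter rows gives
\begin{equation}
2^{-n}\det(\bI-\bS\bA)=\sum_{\beta\supseteq\alpha}
(-1)^{|\beta\setminus\alpha|}\det\bG[\beta].\label{ke:ie}
\end{equation}
By inclusion-exclusion, the right sides of (\ref{ke:ie}) are the only possible
values of $\Pr(X=\alpha)$ for a random set with
$\Pr(\beta\subseteq X)=\det\bG[\beta]$ for all $\beta$. They sum to $1$ and
reproduce these inclusion probabilities. By Lemma \ref{lem:det}, $\bG$ is
therefore a determinantal kernel if and only if $\rr(\bA)\leq1$.

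If $\bG=(\bI+\bM)^{-1}$ for some matrix $\bM$, then $\bI-\bG=\bM\bG$. Factoring
out $\bG$ on the right gives
\begin{equation}
2^{-n}\det(\bI-\bS\bA)=\det\bM[\alpha^{c}]\,\det\bG.\label{ke:P}
\end{equation}
For a P$_0$-matrix, $\det(\bI+\bM)$ is the sum of all principal minors and so is
at least $1$. Hence $\bG$ exists, (\ref{ke:P}) is nonnegative, and again
$\rr(\bA)\leq1$.

Off the diagonal, $a_{ij}=-2g_{ij}$. Theorem \ref{thm:main} thus gives
$|\pi_{\omega}(\bG)|\leq2^{-k}C_{k}$, which is (\ref{ap:ker}). On the diagonal,
$|1-2g_{ii}|\leq1$ gives $0\leq g_{ii}\leq1$. Hence $\zeta(\bG)\leq1$, and Lemma
\ref{lem:sca} provides $\bD$.

For equality, take $\bG=\frac{1}{2}(\bI-\bT_{k,1/k})$. By Proposition
\ref{pro:ext}, it is a determinantal kernel and attains (\ref{ap:ker}). Setting
$\bDe=\bI$ in (\ref{ex:det}) gives $\det\bG=1/k>0$. By (\ref{ke:P}),
$\bM=\bG^{-1}-\bI$ is then a P$_0$-matrix.

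\subsection{Proof of Proposition \ref{pro:blk}\label{app:blk}}

Relabel so that $\omega=(1,\ldots,k)$, and read these indices modulo $k$. Regard
each $X_{i}$ as a real normed space. For $i=1,\ldots,k$, choose a unit vector
$\bz_{i+1}\in X_{i+1}$ at which $\bA_{i,i+1}$ attains its norm. Then choose a
real linear functional $\varphi_{i}$ of norm one on $X_{i}$ such that
\[
\varphi_{i}(\bA_{i,i+1}\bz_{i+1})=\|\bA_{i,i+1}\|.
\]
Define $\bB\in\R^{k\times k}$ by $b_{ij}=\varphi_{i}(\bA_{ij}\bz_{j})$. Then
$\pi_{\omega}(\bB)=\pi_{\omega}(\boldsymbol{\Phi})$.

Let $|\bB\by|\geq r|\by|$ for some nonzero $\by\in\R^{k}$. Put
$\bx_{j}=y_{j}\bz_{j}$ for $j\leq k$ and $\bx_{j}=\zero$ for $j>k$. For
$i\leq k$,
\[
\|(\bA\bx)_{i}\|\geq|\varphi_{i}((\bA\bx)_{i})|=|[\bB\by]_{i}|\geq r\|\bx_{i}\|.
\]
For $i>k$, the inequality $\|(\bA\bx)_{i}\|\geq r\|\bx_{i}\|$ is trivial. Hence
$\rr(\bB)\leq\mu(\bA)$, and Theorem \ref{thm:main} applied to $\bB$ completes
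the proof.

\subsection{Proof of Proposition \ref{pro:dis}\label{app:dis}}

Let $\omega$ be a cycle attaining $\zeta(|\bA^{-1}|\bE)$. Each index $j$ of
$\omega$ has exactly one predecessor $i$ on $\omega$. Define column $j$ of a
matrix $\hat{\bE}$ by
\[
[\hat{\bE}]_{mj}=\mathrm{sgn}([\bA^{-1}]_{im})\,[\bE]_{mj},\quad m=1,\ldots,n,
\]
and let the remaining columns be zero. Then $|\hat{\bE}|\leq\bE$, and
$\bA^{-1}\hat{\bE}$ agrees with $|\bA^{-1}|\bE$ along $\omega$. By Theorem
\ref{thm:main},
\[
r\triangleq\rr(\bA^{-1}\hat{\bE})\geq\zeta(|\bA^{-1}|\bE)/c_{n}>0.
\]
Choose $\bx\neq\zero$ such that $\by=\bA^{-1}\hat{\bE}\bx$ satisfies
$|\by|\geq r|\bx|$. Then $\by\neq\zero$, and $\bx=\bDe\by$ for a diagonal matrix
with $|\bDe|\leq\bI/r$. Thus $(\bA-\hat{\bE}\bDe)\by=\zero$ and
$|\hat{\bE}\bDe|\leq\bE/r$. This gives $\sigma(\bA,\bE)\leq1/r$ and proves
(\ref{ap:dis}).

For equality, write $\bT=\bT_{n,1/n}$. Comparing the coefficients of
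$\delta_{1}\cdots\delta_{n}$ in (\ref{ex:det}) gives
$\det\bT=1-\frac{1}{n}+\frac{(-1)^{n}}{n}$, which is positive for $n\geq2$.
Suppose that $(\bT^{-1}+\bF)\by=\zero$ with $\by\neq\zero$ and
$|\bF|\leq t\bI$. Then $\bx=\bT^{-1}\by$ is nonzero and satisfies
$|\bx|\leq t|\bT\bx|$. Since $\rr(\bT)=1$, this forces $t\geq1$. Hence
$\sigma(\bT^{-1},\bI)\geq1$. As $\zeta(|\bT|)=c_{n}$, the right side of
(\ref{ap:dis}) equals $1$, and equality holds.

\end{document}
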